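# Non-uniform black holes in anti-de Sitter space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Gubser–Mitra instability of charged black holes in $AdS_4$ gives rise to static non-uniform solutions of the full equations of $\mathcal N=8$ gauged supergravity, with no inhomogeneous sources at infinity. The number of static black holes with given mass and charges is unbounded, even if one counts only those with more entropy than the Reissner–Nordström solution. For large black holes a branch leaves the first threshold subcritically, and it deforms into black holes with no spatial symmetry at all. We also give an analytic treatment of the linear instability at finite size.

## 1 Introduction

A uniform horizon can be unstable toward clumping [1]. Gubser and Mitra [2] conjectured that a black brane has such an instability exactly when it is locally thermodynamically unstable. Their evidence was a numerical study of the Reissner–Nordström solution ($AdS_4$-RN) of $\mathcal N=8$ gauged supergravity, which also indicated that the instability survives on spherical horizons. They left open whether there are non-uniform stationary solutions to compete with the uniform one.

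The linear question has since been much studied [3,4], and the conjecture is known to need qualification [5]. The closest work concerns five-dimensional supergravity. The planar instability there was found in [6]. Buchel studied it numerically on the sphere, and proved that thermodynamic instability is necessary but not sufficient for it [7]. He also constructed numerically a branch of striped branes with greater entropy than the uniform brane [8], leaving aside the nonlinear problem on the sphere.

In other theories, non-uniform static horizons have been found perturbatively or numerically [9], and in AdS they can be forced by inhomogeneous boundary data [10,11]. Bifurcation of spherically symmetric scalar hair from $AdS_4$-RN was proved in [12]. We know of no earlier construction of the non-spherical black holes asked for in [2].

Set $G=L=1$. Let $R=\sqrt{S/\pi}$ be the horizon radius, and let $Q_\ell(R)$ be the charge at which the multipole $\ell$ becomes unstable. With the boundary conditions of section 2, we prove the following.

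> **I.** *For every $\ell\ge1$ and $R\ge\ell+1$, a branch of static non-spherical black holes bifurcates from $AdS_4$-RN at $Q=Q_\ell(R)$.*
>
> **II.** *Let $\ell$ be even. For all but finitely many $R\ge\ell+1$, each $AdS_4$-RN solution with $Q$ slightly above $Q_\ell(R)$ shares its mass and its four charges with at least $\lceil \ell/4\rceil$ inequivalent static black holes of greater entropy. None has a continuous rotational symmetry.*
>
> **III.** *Every thermodynamically unstable, non-extremal $AdS_4$-RN brane, apart from a discrete set of values of $Q/R^2$, has a static hexagonal competitor with the same mean energy and charge densities and greater mean entropy density.*
>
> **IV.** *For all sufficiently large $R$, a tetrahedral branch leaves the first threshold toward $Q<Q_1(R)$. It deforms into a five-parameter family of static black holes which are invariant under no spatial isometry but the identity.*

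Symmetry here refers to the metric and matter fields together. The solutions are close to $AdS_4$-RN, and we make no claim that they are stable.

Sections 2 and 3 describe the background and its thermodynamics. Section 4 treats the linear problem. Section 5 reduces the nonlinear equations to a finite-dimensional problem, which is solved in section 6. The gauge fixing and weighted spaces follow [11,13]. The use of symmetry and cubic invariants is standard in bifurcation theory [14]. The main new ingredients are two positivity identities, (10) and (16), and a formulation which accommodates the slow fall-off of the scalars.

## 2 The $AdS_4$-RN solution and its boundary conditions

The $U(1)^4$ truncation without axions is

$$
16\pi\mathcal L=\mathcal R-\tfrac12|\partial\varphi|^2+2\sum_{i=1}^3\cosh\varphi_i-\tfrac14\sum_{A=1}^4e^{\alpha_A\cdot\varphi}F_A^2 , \tag{1}
$$

where $\alpha_A=(1,1,1),(1,-1,-1),(-1,1,-1),(-1,-1,1)$. Static electric solutions have $F_A\wedge F_B=0$, so they solve the $\mathcal N=8$ theory and lift to eleven dimensions [15]. The group $S_4$ permutes the $F_A$ and acts on $\varphi$ as the symmetry group of a tetrahedron.

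Let $\Sigma$ be the unit sphere ($k=1$) or a flat torus ($k=0$), and let $\langle\cdot\rangle$ be the average over $\Sigma$. On the torus, extensive quantities are quoted per area $4\pi$. The $AdS_4$-RN solution has $\varphi=0$, $A_A=\Phi_0\,dt$ and

$$
ds^2=-f\,dt^2+\frac{dr^2}f+r^2d\Sigma^2,\qquad f=r^2+k-\frac{2M}r+\frac{Q^2}{r^2},\qquad \Phi_0=\frac QR-\frac Qr . \tag{2}
$$

We take $Q>0$ and use

$$
z=\frac1r,\quad z_H=\frac1R,\quad x=Rz,\quad s=\frac k{R^2},\quad q=\frac{Q^2}{R^4},\quad m=\frac M{R^3},\quad \eta=q-1-s .
$$

Then $2m=1+s+q=2q-\eta$, and

$$
p\equiv z^2f=(1-x)(1+x-\eta x^2)+qx^2(1-x)^2 . \tag{3}
$$

We assume throughout that the horizon is non-extremal, which means $\eta<2$.

At infinity we fix the boundary metric $-dt^2+d\Sigma^2$ and require each electric potential to tend to a constant $\mu_A$. For the scalars we write $\varphi=z\psi$ and impose

$$
\partial_z\psi_1=-\tfrac12\psi_2\psi_3\quad\text{at }z=0,\quad\text{and cyclic permutations.} \tag{4}
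$$

This AdS-invariant condition is the one associated with supersymmetry [16]. It is also the one obeyed by the four-charge black holes of [15]. Indeed, after a shift of the radial coordinate those have

$$
\varphi_1=\tfrac12\sum_A\alpha_A^1\log(r+\alpha_A\cdot d)=2d_1z-2d_2d_3z^2+\dots
$$

for a constant vector $d$.

## 3 Thermodynamics

The uniform four-charge solutions have [2]

$$
M=\frac1{2R}\prod_A\left(R^4+kR^2+Q_A^2\right)^{1/4}. \tag{5}
$$

At equal charges, convexity in the three charge differences fails exactly when $\eta>0$. The thermodynamically unstable branes are those with $1<q<3$.

For a general static solution, let $\gamma$ be the spatial metric and $V$ the lapse. Given a background $(\gamma_0,V_0)$, put $e=\gamma-\gamma_0$ and

$$
\mathbb U=V_0(\operatorname{div}e-d\operatorname{tr}e)+(\operatorname{tr}e)\,dV_0-e(\nabla V_0,\cdot).
$$

With pure AdS as background and $\hat n$ the outward normal, the mass is

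$$
4M=\lim_{r\to\infty}r^2\Big\langle\mathbb U(\hat n)+\tfrac12V_0\big(|\varphi|^2-\varphi_1\varphi_2\varphi_3\big)\Big\rangle . \tag{6}
$$

This is the usual gravitational surface term [17] plus the scalar surface term of the Hamiltonian for (4) [16].

## 4 Onset of the dynamical instability

Perturbations of (2) split under $S_4$ into a *singlet* (the metric and the mean gauge field) and a *triplet* (the scalars and the differences of gauge fields). The instability lies in the triplet. Let $Y$ be a harmonic with $-\Delta_\Sigma Y=\lambda Y$, $\lambda>0$, and put $\kappa=\lambda/R^2$. We will show:

- For $\eta\le0$ there is no growing or static mode.
- For $0<\eta<2$ there is a number $\kappa_*(s,q)>\eta/2$ such that each scalar has exactly one growing mode proportional to $Y$ if $\kappa<\kappa_*$, and none otherwise. A static mode exists only at $\kappa=\kappa_*$, and its radial profile is unique up to scale.
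- The number $\kappa_*$ increases strictly with $q$.

In particular, the threshold $Q_\ell(R)$ exists and is unique whenever $R^2>\ell(\ell+1)$. It increases strictly with $\ell$, and

$$
R^4+R^2<Q_\ell^2<R^4+(2\ell^2+2\ell+1)R^2 . \tag{7}
$$

The lower bound is the four-dimensional counterpart of the result in [7]. Note that $q<3$ at the threshold if $R\ge\ell+1$.

### 4.1 Decoupling the equations

Take $\varphi_1=z\psi Ye^{-i\omega t}$, and let the radial electric flux density of $F_A$ be $Q+\alpha^1_A\rho Ye^{-i\omega t}$. The radial electric field then has perturbation $z^2(\rho-Qz\psi)$. Maxwell's equations give $\delta A_t=f\partial_r\rho/\lambda$ and $\delta A_r=\partial_t\rho/(\lambda f)$ in the gauge with no angular components.

Let $\mathcal D=\omega^2/p+\partial_zp\,\partial_z-\lambda$. The scalar equation, and the agreement of the two expressions for the electric field, read

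$$
\mathcal D\psi=z(2M\psi-4Q\rho),\qquad \mathcal D\rho=-\lambda Qz\psi .
$$

Eliminating $\rho$ gives the fourth order equation of [2]. Instead we put $U=(\psi,2\rho/\sqrt\lambda)$, so that

$$
\mathcal DU=z\,\mathsf CU,\qquad \mathsf C=\begin{pmatrix}2M&-2Q\sqrt\lambda\\-2Q\sqrt\lambda&0\end{pmatrix},\qquad U_z(0)=0 . \tag{8}
$$

A constant rotation decouples this system, as in Moncrief's treatment of the Reissner–Nordström solution [18]. The positive eigenvalue of $\mathsf C$ gives a positive potential. Write the negative eigenvalue as $-bR^3$, where $b^2+2mb=4\kappa q$. With primes denoting $\partial_x$, the remaining equation is

$$
-(pu')'+(\kappa-bx)u=\frac{\omega^2}{R^2p}u,\qquad u'(0)=0 . \tag{9}
$$

Let $J(u)=\int_0^1[pu'^2+(\kappa-bx)u^2]\,dx$. Since $p$ has a simple zero at $x=1$, functions vanishing near the horizon are dense in the domain of $J$. So the number of growing modes is the number of negative directions of $J$.

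Let $E$ be the lowest eigenvalue of $J$ in $L^2(dx)$. It is simple, its eigenfunction is positive and regular at $x=1$, and both are analytic in the parameters.

### 4.2 Analytic results from the second order equation

At fixed $s$ and $\kappa$ we have $\partial_qp=-x^3(1-x)$ and $\partial_qb=(4\kappa-b)/(2b+2m)$. The latter is positive because $2m>q$. Hence $\partial_qJ<0$.

We now complete the square, in the manner of [19]. For $0\le\eta<2$ define $y_*=\frac b2(1-x)\big(x+\frac\eta{2q}\big)$. Then $\kappa-bx=y_*'+b^2/4q$. By (3), for $x<1$,

$$
\Theta\equiv\frac{b^2}{4q}-\frac{y_*^2}p=\frac{b^2(1-x)}{4qp}\left[(1-x)\Big(1-\frac{\eta^2}{4q}\Big)+(2-\eta)x\right]>0 .
$$

An integration by parts gives

$$
J(u)=\int_0^1\left[p\Big(u'-\frac{y_*u}p\Big)^2+\Theta u^2\right]dx-\frac{b\eta}{4q}\,u(0)^2 . \tag{10}
$$

So $J>0$ at $\eta=0$, and by monotonicity for all $\eta\le0$. Also $J>0$ on the hyperplane $u(0)=0$, so the second eigenvalue is always positive.

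Fix $0<\eta<2$, and vary $\kappa$ by varying $b$. The constant function has $J(1)=b(b-\eta)/4q$ and is not an eigenfunction. Thus $E<0$ for $b\le\eta$, that is, for $\kappa\le\eta/2$. For large $b$ we have $\kappa>b$ and $E>0$. It remains to show that $\partial_bE>0$ wherever $E=0$.

Let $u>0$ be the zero mode, with $\int u^2=1$, and put $y=pu'/u$. The function $pu'$ vanishes at both ends, and its derivative $(\kappa-bx)u$ changes sign once, from positive to negative. So $y\ge0$. Moreover

$$
\big((y_*-y)u^2\big)'=-\big[\Theta+(y_*-y)^2/p\big]u^2<0,
$$

and $y_*-y$ vanishes at $x=1$. Thus $0\le y\le y_*$, which implies $pu'^2<b^2u^2/4q$. Therefore

$$
b\,\partial_bE=J(u)+\int_0^1\Big(\frac{b^2}{4q}u^2-pu'^2\Big)dx>0 .
$$

This proves the three assertions.

The scalar boundary condition matters. The numerical modes of [2] are described there as falling off like $1/r^2$, which is $\psi(0)=0$. With that condition and our condition on the gauge field, there would be no growing mode. Indeed, (10) holds for both roots $b$, and the two boundary terms add up to a multiple of $U\cdot\mathsf CU$ at $z=0$, which vanishes when $\psi(0)=0$. So our thresholds should not be identified with the numerical curve in [2].

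## 5 Existence of non-uniform solutions

Fix a threshold point $\kappa=\kappa_*$ with $q<3$, where $\lambda$ is an eigenvalue on $\Sigma$. There $0<\eta<2$ and $s<2$. Let $K$ be the space of triples $v=(v_1,v_2,v_3)$ of harmonics with eigenvalue $\lambda$. Normalize the zero mode by $u(0)=1$, and associate to $v$ the static mode

$$
\rho_i=Qu\,v_i,\qquad \varphi_i=\theta xu\,v_i,\qquad \theta=\frac b\kappa=\frac{4q}{b+2m}. \tag{11}
$$

We will construct a smooth map $B(v;R,Q_A)\in K$, equivariant under $\mathrm{Isom}(\Sigma)\times S_4$. Its small zeros give static black holes with entropy $\pi R^2$, charges $Q_A$ and leading perturbation (11).

### 5.1 The elliptic problem

The Euclidean section of (2) compactifies to $\mathcal X=\text{disk}\times\Sigma$, with Euclidean time $\tau$ as the angle on the disk. We consider $\tau$-independent fields, with $g$ and $\varphi$ even and $A_A$ odd under $\tau\to-\tau$. Thus $g=V^2d\tau^2+\gamma$ and $A_A=\Phi_Ad\tau$. We keep $\Phi_A$ real and reverse the sign of the Maxwell term. A smooth solution then continues to a static Lorentzian solution with a regular bifurcate horizon.

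Carry the nearby RN solutions to $\mathcal X$ by rescaling $\tau$ and by a radial map which preserves $z$ near infinity and translates it near the horizon. Call them $(g_\nu,A_\nu)$, and write

$$
g=g_\nu+h,\qquad \varphi=z\psi,\qquad A_A=(1+\alpha_A\cdot\tilde\mu)A_\nu+\delta A_A .
$$

Here $\nu$ stands for five parameters: the two of the RN family, and $\tilde\mu\in\mathbb R^3$.

Let $C^{j,1/2}_\beta$ be $z^\beta$ times the Hölder space of the asymptotically hyperbolic background. We take $h\in C^{2,1/2}_2$. We take $\psi$ and $\delta A_A$ in the ordinary Sobolev space $W^{2,10}(\mathcal X)$, with $\delta A_A=0$ on $\partial\mathcal X$. This space embeds compactly in $C^{1,1/2}(\mathcal X)$.

Write Einstein's equations as $\mathrm{Ric}=\mathcal T$, and replace them by

$$
\mathrm{Ric}-\mathcal T-\tfrac12L_\xi g=0,\qquad \xi^a=g^{bc}\big(\Gamma[g]-\Gamma[g_\nu]\big)^a_{bc}. \tag{12}
$$

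Since $\varphi$ and $|d\varphi|_g$ are $O(z)$ and $|F_A|_g=O(z^2)$, the left side lies in $C^{0,1/2}_2$.

We write Maxwell's equations, which are conformally invariant, in the metric $\bar g=z^2g$. We divide the scalar equation by $z^3$ and use

$$
z^{-3}(\Delta_g+2)(z\psi)=\Delta_{\bar g}\psi+\left[\frac{\Delta_{\bar g}z}z+\frac{2(1-|dz|^2_{\bar g})}{z^2}\right]\psi . \tag{13}
$$

The bracket is bounded because $h$ has weight 2. So the matter equations take values in $L^{10}(\mathcal X)$, and (4) takes values in the trace space $W^{9/10,10}(\partial\mathcal X)$. Together with (12) they define a smooth map $\mathcal F(\Psi,\nu)$ of Banach spaces, where $\Psi=(h,\psi,\delta A)$.

Small zeros of $\mathcal F$ solve the original equations. They are smooth in the interior by elliptic regularity, and the Bianchi identity gives $\Delta\xi+\mathrm{Ric}\,\xi=0$. The background Ricci eigenvalues are $-3\pm Q^2/r^4$, so $\mathrm{Ric}<0$ for $q<3$ and small $h$. Then $|\xi|^2$ is subharmonic and vanishes at infinity, so $\xi=0$. The same argument applies to the linearized equations.

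We use the following result of Lee ([13], Theorem C and Proposition D). On an asymptotically hyperbolic four-manifold, the Lichnerowicz operator $\Delta_L+6:C^{2,1/2}_\beta\to C^{0,1/2}_\beta$ is Fredholm of index zero for $0<\beta<3$, and its kernel equals its $L^2$ kernel.

By self-adjointness the range is the annihilator of that kernel, so the statement also holds for fields with our symmetries. Up to compact terms, the linearization of $\mathcal F$ is the direct sum of $\frac12(\Delta_L+6)$, Neumann Laplacians on $\psi$, and Dirichlet Hodge Laplacians on $\delta A_A$. (The one-forms are automatically co-closed.) It is therefore Fredholm of index zero.

By section 4, its triplet kernel with $\lambda>0$ is $K$. For $\lambda=0$ the flux $\rho$ is constant, and the unique regular Neumann solution is $\psi=2Q\rho/M$. The potential at infinity then changes by

$$
\int_0^{z_H}(\rho-Qz\psi)\,dz=-\frac{\eta\rho}{2mR}. \tag{14}
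$$

Since $\eta\ne0$, this contributes no kernel.

### 5.2 Absence of gravitational zero modes

We now show that the singlet kernel is trivial. An element of it solves the linearized Einstein–Maxwell equations and has $(\Delta_L+6)h=O(z^4)$. Lee's theorem then gives $h\in C^{2,1/2}_{5/2}$.

It suffices to show that the perturbation is generated by a smooth vector field $\zeta$ with $|\zeta|\to0$ at infinity. The gauge condition then reads $\Delta\zeta+\mathrm{Ric}\,\zeta=0$, which forces $\zeta=0$. We treat each harmonic separately.

*Even parity, $\lambda>0$.* Pass to Regge–Wheeler gauge,

$$
g=f(1+2nY)d\tau^2+(1+2\tilde nY)\frac{dr^2}f+r^2(1+2\sigma Y)d\Sigma^2,\qquad \Phi=\Phi_0-wY .
$$

The required $\zeta$ is built from $h$ and its first derivative. It is smooth at the horizon, and $|\zeta|=O(z^{1/2})$. The traceless angular equation gives $\tilde n=-n$. For $\ell=1$ there is no tensor harmonic to remove, and we impose $\tilde n=-n$ by integrating $\partial_r\zeta^r=n+\tilde n$ outward from the horizon. In all cases $n,\sigma=O(z^{1/2})$, and $w$ vanishes at both ends.

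Put $N=fn$ and $P=-\sigma_z$. The mixed radial-angular equation, the difference of the $\tau\tau$ and $rr$ equations, Gauss's law and the $rr$ equation are, in that order,

$$
\begin{gathered}
N_z=fP+2Qw,\qquad P_z=\frac{\lambda n}p,\qquad w_{zz}=\frac{\lambda w}p+2QP,\\
2N-\lambda n-z^2f_zP+(2k-\lambda)\sigma-4Qzw+2Qz^2w_z=0 .
\end{gathered} \tag{15}
$$

The second equation gives $P=P_0+\tilde P$ with $P_0$ constant and $\tilde P=O(z^{3/2})$. The third shows that $w_z$ is bounded. The fourth then gives $N+P_0/z\to0$ as $z\to0$.

Using $\Phi_0=Q(z_H-z)$, the first three equations imply

$$
\begin{aligned}
\partial_z\Big[\tilde PN+ww_z+2\Phi_0w\tilde P+\frac{w^2}{z_H-z}\Big]={}&\frac\lambda p(w+\Phi_0n)^2+\Big(w_z+\frac w{z_H-z}+\Phi_0\tilde P\Big)^2\\
&+(f-\Phi_0^2)\Big(\frac p\lambda P_z^2+\tilde P^2\Big)+P_0(N_z-P_0f).
\end{aligned} \tag{16}
$$

The bracket on the left vanishes at both ends. By (3),

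$$
z^2(f-\Phi_0^2)=(1-x)(1+x-\eta x^2)>0 .
$$

The last term of (16) integrates to

$$
P_0^2\lim_{\epsilon\to0}\Big(\frac1\epsilon-\int_\epsilon^{z_H}f\,dz\Big)=\frac R6(9-3s+q)P_0^2\ \ge 0 .
$$

Every contribution is non-negative, so $P_0=\tilde P=0$. Then (15) gives $n=w=0$, and $\sigma=0$ because it is constant and decays.

*Odd parity.* After removing the tensor component, the mixed radial-angular equation sets $(\lambda-2k)$ times the remaining component to zero. For harmonics which are Killing vectors of $\Sigma$, that component is removed by a gauge vector integrated inward from infinity. On the torus there are also constant traceless tensors. These obey the massless scalar equation and vanish by the maximum principle.

*Even parity, $\lambda=0$.* By Birkhoff's theorem the perturbation is a variation of $(R,Q)$ plus a coordinate change. Our boundary conditions fix $\mu=Q/R$ and the temperature, $4\pi T=3R+(k-\mu^2)/R$. Since $4\pi\,\partial_RT|_\mu=3-s+q>0$, they fix $R$ and $Q$. What remains is generated by a decaying radial vector field.

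The kernel of the linearization is therefore exactly $K$.

### 5.3 Reduction to a Landau potential

The triplet equations are formally self-adjoint, and the scalar profile in (11) is positive. Let $\chi(x)$ be a bump function of one sign supported in $(0,1)$. Then the sources $\chi B$ in the scalar equation, with $B\in K$, complement the range of the linearization.

The implicit function theorem now solves

$$
\mathcal F(\Psi,\nu)=\chi B \tag{17}
$$

for $\Psi$ and $B$, as smooth equivariant functions of $\nu$ and of the $K$-component $v$ of $\Psi$. By (14), we may trade the five parameters $\nu$ for the horizon area and the four charges. This defines $B(v;R,Q_A)$.

Take $Q_A=Q$, hold $R$ at its threshold value, and let $\delta$ be the excess of $q$ over its threshold value. We claim that, with $\chi$ suitably normalized,

$$
\begin{gathered}
B=\nabla_v\mathcal V+O\big(|v|(|v|+|\delta|)^2\big),\qquad M-M_{RN}(R,Q)=\mathcal V+O\big(|v|^2(|v|+|\delta|)^2\big),\\
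\mathcal V=-a\delta\langle v\cdot v\rangle+c\langle v_1v_2v_3\rangle,\qquad a>0 .
\end{gathered} \tag{18}
$$

Everything depends smoothly on the position $R$ along the threshold curve.

At $v=0$ the solution is (2). The space $K$ contains no $S_4$ singlet, so the metric and mean gauge field differ from (2) by $O(|v|^2)$. The triplet fields differ from (11) by $O(|v|(|v|+|\delta|))$.

On the fixed metric (2), the static matter equations and the boundary condition (4) are the stationarity conditions of

$$
\begin{aligned}
4\mathcal E=\int_0^{z_H}\!dz\,\Big\langle&\tfrac12\big[p|\psi_z|^2+|\nabla_\Sigma\psi|^2+(2Mz-2Q^2z^2)|\psi|^2\big]-\frac2{z^4}\sum_i\big(\cosh\varphi_i-1-\tfrac12\varphi_i^2\big)\\
&-\tfrac12\sum_Ae^{\alpha_A\cdot\varphi}\Big(\Phi_{A,z}^2+\frac{|\nabla_\Sigma\Phi_A|^2}p\Big)\Big\rangle-\tfrac12\langle\psi_1\psi_2\psi_3\rangle\Big|_{z=0}+Q\sum_A\mu_A .
\end{aligned} \tag{19}
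$$

Here an integration by parts has absorbed the quadratic surface term of (6).

The triplet equations vanish identically when the triplet fields do. So an $O(|v|^2)$ change of metric alters them only by $O(|v|^3)$. Pairing (17) with the zero modes shows that $B$ is the derivative of $\mathcal E$ along $K$, up to $O(|v|^3)$.

For the mass we use the Hamiltonian constraint of a solution,

$$
\mathcal R[\gamma]=\tfrac12|d\varphi|^2-2\sum_i\cosh\varphi_i+\tfrac12\sum_Ae^{-\alpha_A\cdot\varphi}|D_A|^2,\qquad D_A=e^{\alpha_A\cdot\varphi}\frac{\nabla\Phi_A}V .
$$

Take (2) as the background $(\gamma_0,V_0,D_0)$. Its static equations give

$$
V_0\big(\mathcal R[\gamma]-\mathcal R[\gamma_0]\big)=\operatorname{div}\mathbb U+2V_0\big(e(D_0,D_0)-|D_0|^2\operatorname{tr}e\big)+O(V_0z^4|v|^4).
$$

We integrate this over the slice. The error term is integrable, since $V_0\,d\mathrm{vol}=z^{-4}dz\,d\Sigma$. The other terms behave as follows.

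- The term linear in $e$ equals the linear metric dependence of the electric energy at fixed densities $\sqrt\gamma D_A$, and cancels it. Products of $e$ with a single triplet field vanish in the sum over $A$.
- The horizon flux of $\mathbb U$ is proportional to the linearized change of area. This is $O(|v|^4)$, because the areas agree.
- The flux at infinity, together with the scalar term in (6), gives $M-M_{RN}$.

Finally, regard the densities as vector fields $D$ on $\gamma_0$. Since $D-e^{\alpha\cdot\varphi}\nabla\Phi/V_0=O(|v|^2)$,

$$
\tfrac12V_0e^{-\alpha\cdot\varphi}|D|^2=D\cdot d\Phi-\frac{e^{\alpha\cdot\varphi}|d\Phi|^2}{2V_0}+O(|v|^4),
$$

and $\int D_A\cdot d\Phi_A=4\pi Q\mu_A$ by Gauss's law. So the limit (6) exists, is smooth along branches, and satisfies

$$
M-M_{RN}=\mathcal E-\mathcal E_{RN}+O(|v|^4).
$$

At threshold the Hessian of $\mathcal E$ annihilates the zero modes. Corrections to (11) therefore enter only the error terms of (18), and it remains to evaluate $\mathcal E$ on (11).

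### 5.4 Explicit formulas

Put $\Phi_A=\Phi_0+\alpha_A\cdot w$. For one scalar and one normalized harmonic, the quadratic part of (19) is

$$
\begin{aligned}
4\mathcal E_2&=\int dz\Big[\tfrac12p\psi_z^2+\tfrac12(\lambda+2Mz)\psi^2-2(w_z-Qz\psi)^2-\frac{2\lambda w^2}p\Big]\\
&=\int dz\Big[\tfrac12\big(p|U_z|^2+\lambda|U|^2+zU\cdot\mathsf CU\big)-2(\rho+w_z-Qz\psi)^2-\frac{2p}\lambda\Big(\rho_z+\frac{\lambda w}p\Big)^2\Big].
\end{aligned} \tag{20}
$$

The second form holds for any function $\rho$. Both subtracted squares vanish on the zero mode. Hence $\partial_q\mathcal E_2$ is there a positive multiple of $\partial_qJ<0$, which proves $a>0$.

For the cubic part we use $\sum_A(\alpha_A\cdot v)^3=24v_1v_2v_3$ and $\langle Y|\nabla Y|^2\rangle=\frac\lambda2\langle Y^3\rangle$. Substituting $w_z=Q\varphi-\rho$ and $w=-p\rho_z/\lambda$ gives

$$
c=-\frac{R^3\theta}4\left\{\frac{\theta^2}2+12q\int_0^1xu\Big[\Big(1-\theta x+\frac{\theta^2x^2}6\Big)u^2+\frac{pu'^2}{2\kappa}\Big]dx\right\}. \tag{21}
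$$

Let $\kappa\to0$ along the threshold. Since $0<\eta<2\kappa$ and $s\le\kappa/2$, we have $q\to1$ and $\theta\to2$. Integrating (9) from the horizon gives $u'=O(\kappa)$, so $u\to1$. The integral in (21) tends to $\frac12-\frac23+\frac16=0$, and

$$
c/R^3\to-1 . \tag{22}
$$

As a check, put $Q_A=R^2(1+\alpha_A\cdot v)$ in (5) with $k=0$. The cubic term is $-R^3v_1v_2v_3$, in agreement.

The coefficient $c$ is analytic along the threshold curve. So on the sphere it vanishes for at most finitely many $R\ge\ell+1$. For branes it vanishes on at most a discrete subset of $1<q<3$.

## 6 The non-uniform branches

By equivariance, $B$ preserves the fixed subspace of any subgroup of $\mathrm{Isom}(\Sigma)\times S_4$. We can therefore solve $B=0$ within such subspaces.

The axial group $O(2)$ and the map $(\varphi_2,\varphi_3)\to-(\varphi_2,\varphi_3)$ together fix only the line $v=\epsilon(Y_{\ell0},0,0)$. On it, $B/\epsilon$ is smooth, vanishes at the origin, and has nonzero $\delta$-derivative because $a>0$. The implicit function theorem gives a branch $\delta(\epsilon)$. This proves **I**.

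### 6.1 Black holes of greater entropy

Let $\ell$ be even and $c\ne0$. Let $Y_j\propto\operatorname{Re}Y_{\ell j}$ be normalized by $\langle Y_j^2\rangle=1$, and put $G_j=\langle Y_0Y_j^2\rangle$. For $\ell/2<j\le\ell$, consider the group generated by

- the azimuthal reflection;
- the exchange $\varphi_2\leftrightarrow\varphi_3$;
- rotation by $\pi/j$ combined with $(\varphi_2,\varphi_3)\to-(\varphi_2,\varphi_3)$.

Since $2j>\ell$, its fixed space is $v=(\epsilon_1Y_0,\epsilon_2Y_j,\epsilon_2Y_j)$. There

$$
\mathcal V=-a\delta(\epsilon_1^2+2\epsilon_2^2)+cG_j\epsilon_1\epsilon_2^2 .
$$

If $G_j\neq0$, this has the critical point $\epsilon_1=\epsilon_2=2a\delta/(cG_j)$, with Hessian determinant $-16a^2\delta^2$. After rescaling $v$ by $\delta$, the implicit function theorem turns it into an exact branch of zeros of $B$. By (18),

$$
M-M_{RN}(R,Q)=-\frac{4a^3}{c^2G_j^2}\,\delta^3+O(\delta^4). \tag{23}
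$$

Since $\partial_RM_{RN}>0$, the pair $(M,Q)$ serves as coordinates on each such family near the threshold. On the side $\delta>0$, (23) says that each has greater entropy than $AdS_4$-RN at the same $M$ and $Q$.

To count the branches, note that the $G_j$ are the matrix elements of multiplication by $Y_0$, a diagonal tensor operator of rank $\ell$ on the spin $\ell$ representation. Its Casimir equation is

$$
[\lambda-j(j+1)](G_j-G_{j+1})+[\lambda-j(j-1)](G_j-G_{j-1})=\lambda G_j .
$$

If $G_\ell$ vanished, or if two consecutive $G_j$ did, they all would. But $G_0\ne0$ for even $\ell$. So at least $\lceil\ell/4\rceil$ of the $\ell/2$ allowed values of $j$ have $G_j\ne0$.

The leading boundary values of $\psi$ are proportional to $(Y_0,Y_j,Y_j)$. These triples have finite stabilizers, and different $j$ give different orbits of $O(3)\times S_4$. Both properties persist for small $\delta$. This proves **II**.

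For **III**, fix $q\in(1,3)$ with $c\ne0$. Choose a hexagonal torus whose shortest wave vectors $\pm\mathbf k_1,\pm\mathbf k_2,\pm\mathbf k_3$ are marginal. The group $D_6\times S_3$ fixes only

$$
v_1=v_2=v_3=\epsilon\sum_j\cos(\mathbf k_j\cdot\mathbf y),
$$

and there $\mathcal V=-\frac92a\delta\epsilon^2+\frac32c\epsilon^3$. As before we obtain a branch, now with $M-M_{RN}=-6a^3\delta^3/c^2+O(\delta^4)$. A slight increase of $R$ at fixed $q$ lowers $\kappa$ and makes $\delta>0$. The scaling symmetry of the planar problem then restores the original densities, on a slightly larger lattice. This proves **III**.

### 6.2 The first threshold

For $\ell=1$ write $v_i=X_{ia}\hat n_a$, where $\hat n$ is the unit position vector on the sphere, and let $\Gamma=XX^T$. Antipodal symmetry makes $B$ odd in $v$, so we need its cubic part $B_3$ at $\delta=0$. We claim that as $R\to\infty$,

$$
B_3=-C_R\big(\nabla\mathcal P+o(1)\big),\qquad \mathcal P=\sum_{i<j}\big(3\Gamma_{ii}\Gamma_{jj}+\Gamma_{ij}^2\big),\qquad C_R>0 . \tag{24}
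$$

Use the variables $x$, $R\tau$, $\psi/R$, $\Phi_A/R$ and $\mathcal E/R^3$, and orthonormal components of tensors. Then $R$ enters the equations only through $s\to0$, $q\to1$, and a factor $1/R$ with each angular derivative.

The map $B_3$ is the projection onto $K$ of terms trilinear in the first order fields, and of terms bilinear in the first and second order fields. The coefficients of these terms and the first order fields have finite limits.

The second order fields contain only $\ell=0$ and $\ell=2$. They solve finitely many radial boundary value problems with bounded sources. The radial operators converge, in the norms of section 5.1, to those for homogeneous perturbations of the brane with $q=1$. In this limit:

- The singlet operator is invertible by section 5.2, whose homogeneous cases did not use $\eta>0$. The adjustment of $\nu$ which restores the area and charge is then also bounded.
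- The $\ell=0$ triplet problem at fixed charges is invertible, since it reduces to the positive operator $-\partial_xp\,\partial_x+2mx$.
- The $\ell=2$ triplet operator acquires a one-dimensional kernel, by (14). It is spanned by the limit of the radial profile in (11).

Only the last sector can be unbounded. There the implicit function theorem gives a profile $\Psi_R$, tending to the kernel, which solves the linear equations up to a small multiple of $\chi$ in the scalar equation. Put $e_R=\mathcal E_2(\Psi_R)$, so that $e_R\to0$.

Since $\Psi_R$ satisfies Gauss's law, both squares in (20) vanish when $\rho$ is its flux. By section 4 the quadrupole is strictly stable at the dipole threshold. Hence $e_R>0$.

Let $\Pi_2$ be the projection onto $\ell=2$. Pair the second order equation with $\Psi_R$ and use (22). The first component of the second order triplet is then

$$
\frac{1}{2e_R}\big[\Psi_R\,\Pi_2(v_2v_3)+o(1)\big],
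$$

and cyclically for the others. These terms contribute to $B_3$ the gradient of $-\frac1{4e_R}\sum_{i<j}\langle(\Pi_2(v_iv_j))^2\rangle$, up to $o(1/e_R)$. All other contributions are bounded. Since $\langle(\Pi_2(v_iv_j))^2\rangle=(3\Gamma_{ii}\Gamma_{jj}+\Gamma_{ij}^2)/45$, we obtain (24).

Now fix a large $R$. The tetrahedral group, acting on the sphere and on the fields together, fixes only $X=\epsilon\mathbb 1$. On this line we get a branch as in the proof of **I**. By (18) and (24) it has

$$
\delta=-\delta_2\epsilon^2+O(\epsilon^4),\qquad \delta_2>0 .
$$

So it lies at $Q<Q_1(R)$, where (9) has no growing mode for any $\ell$.

The function $\mathcal P$ is a non-degenerate quadratic form in the six entries of $\Gamma$. Also $X\mapsto\Gamma$ is a local diffeomorphism on symmetric matrices near $\mathbb 1$. Hence, for large $R$ and small $\epsilon\ne0$, the tetrahedral solution is a non-degenerate zero of the symmetric part of the matrix $B$, restricted to symmetric $X$. This zero persists under arbitrary small changes of $(R,Q_1,\dots,Q_4)$.

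We must check that the antisymmetric part of $B$ also vanishes. Take the Euclidean action at fixed $\nu$, subtract its background value and the total derivative linear in $h$, and include the scalar surface term of (6). The result is rotation invariant. It is finite and smooth on our Banach space, because terms quadratic in $h$ are $O(z^4)$. When (4) holds its variation has no boundary term.

On a solution of (17), the field equations fail by the scalar source $\chi B$ and by the term $L_\xi g$. The Bianchi identity now has a compactly supported source of size $|B||v|$. The maximum principle, with $z^2$ as a barrier near infinity, and local elliptic estimates give $|\xi|+|\nabla\xi|=O(|B||v|z^2)$. Varying the action along a unit rotation generator $\Omega$ therefore yields

$$
\operatorname{tr}(B^TX\Omega)=o(|B||X|)
$$

as the threshold point is approached. If $B$ were antisymmetric and nonzero, with $X/\epsilon$ close to $\mathbb 1$, the choice $\Omega=B/|B|$ would contradict this. So $B=0$, and we have a five-parameter family of solutions.

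Take the four charges distinct, so that no symmetry can permute the gauge fields. A spatial symmetry is an isometry of the optical metric $\gamma/V^2$, whose boundary is the unit sphere. It must fix the dipole moments of $\psi_1,\psi_2,\psi_3$ there, and these are linearly independent. So it is the identity on the boundary, and hence everywhere. This proves **IV**.

## 7 Conclusions

The non-uniform stationary solutions contemplated in [2] exist. We draw three conclusions.

1. Apart from at most a discrete set of cases, a thermodynamically unstable $AdS_4$-RN brane has less entropy than a static non-uniform solution with the same conserved densities.
2. No finite bound holds for the number of static black holes with given mass and charges in this theory, even with a round boundary and constant chemical potentials.
3. A static black hole need not inherit any spatial symmetry from its boundary conditions.

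The endpoint of the time evolution remains open. The solutions in **II** lie where the dipole of the spherical black hole is already unstable, and the branch in **IV** is subcritical, so we expect both families to be saddle points. The full $\mathcal N=8$ theory also has instabilities in charged fields outside (1) [20]. It would be interesting to follow these branches to large amplitude and see whether they reach stable solutions or large curvatures.
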